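\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title[Estimating eigenvectors without independence]{Estimating eigenvectors of covariance matrices without independence: minimax rates for every spectrum and the suboptimality of PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\dots,X_n$ be iid copies of a centered random vector whose covariance matrix has eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Put
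\[
\theta_p^2=\frac1n\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}.
\]
We show that the optimal error in estimating the $p$-th eigenvector has order $\min\{1,\theta_p\}$, for every spectrum and every $p\le cn$. The result covers all sub-Gaussian and all log-concave vectors, with arbitrary dependence between the coordinates. For $p=1$, bounded kurtosis is enough.

The sample eigenvectors do not attain this rate. There are sub-Gaussian vectors for which they need order $d^{3/2}$ samples, although order $d$ samples suffice. The rate is attained by the eigenvectors of the non-Hermitian matrix $\frac1n\sum_i\zeta_iX_iX_i^\top$, where the $\zeta_i$ are random complex weights with one fixed law. As a corollary, for $p=o(n)$, consistent estimation is possible if and only if $\theta_p\to0$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The general problem}
We observe $n$ independent copies $X_1,\dots,X_n$ of a centered random vector $X\in\R^d$. Its covariance matrix $M=\sum_j\lambda_ju_ju_j^\top$ is unknown. The eigenvalues are listed in decreasing order, and the $u_j$ are orthonormal. The goal is to estimate an eigenvector $u_p$, or the projection $\Pi_p=\sum_{j\le p}u_ju_j^\top$. We always assume $\lambda_p>0$.

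Principal component analysis (PCA) uses the eigenvectors $\tilde u_j$ of $\tilde M=\frac1n\sum_iX_iX_i^\top$. For Gaussian data with $M$ fixed and $n\to\infty$, the error $\|\tilde u_p\tilde u_p^\top-u_pu_p^\top\|$ has order
\begin{equation}\label{theta}
\theta_p:=\bigg(\frac1n\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}\bigg)^{1/2};
\end{equation}
see \cite{And}. We set $\theta_p=\infty$ if $\lambda_p$ is a repeated eigenvalue. Much of the high-dimensional theory asks how far this prediction extends; see, for example, \cite{Paul,KL,JW,W1}.

Let $\reff=\tr M/\lambda_1$ be the effective rank, and let $\delta_{(p)}$ be the distance from $\lambda_p$ to the nearest other eigenvalue. Tran and Vu \cite{TV} recently gave upper and lower bounds of matching order for PCA. They assume that $M^{-1/2}X$ has $8$-wise independent sub-Gaussian coordinates, that $\lambda_1/\lambda_p$ is bounded, and that the number $r$ of eigenvalues within $\lambda_p/2$ of $\lambda_p$ is bounded. In that setting,
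\[
1+n\theta_p^2\asymp\reff+(\lambda_p/\delta_{(p)})^2 .
\]
Unless the effective rank is small, they also need
\begin{equation}\label{barrier}
n\ge C\,\reff\,\frac{\lambda_p}{\delta_{(p)}},
\end{equation}
and they ask what happens for smaller $n$. Dinh, Le and Ho \cite{DLH} answered this question for $p=1$ and bounded $r$. Their argument uses the fact that, in this model, quadratic forms in $X$ concentrate around their means.

Such concentration is a strong requirement. It fails, for instance, when the size of the noise varies from one observation to the next. For general sub-Gaussian vectors, the best result known to us is that of Wahl \cite{W1}, and it requires a form of \eqref{barrier}. Two basic questions have therefore remained open.

\smallskip
\noindent{\bf Problem 1.} How accurately can $u_p$ be estimated when the spectrum is arbitrary and the coordinates are dependent? Does PCA achieve this accuracy?

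\smallskip
\noindent{\bf Problem 2.} In the same generality, when does a consistent estimator exist?

\smallskip
\noindent{\bf Our main results.} We answer both questions. Without independence, \eqref{barrier} is a real obstruction for PCA (Theorem \ref{thm:pca}). It is not an obstruction for the estimation problem. A simple randomized modification of PCA has error $O(\theta_p)$, and no estimator does better, even for Gaussian data (Theorems \ref{thm:main} and \ref{thm:lower}). The bounds contain no logarithms and make no assumption on $d$, $r$, $\reff$, $\lambda_1/\lambda_p$ or the gaps. For the leading eigenvector, a second estimator reaches the same rate under a fourth moment condition alone (Theorem \ref{thm:kurt}).

\smallskip
\noindent{\bf Models for the random vector.} Write $X=M^{1/2}Y$ with $\E YY^\top=I$. We use two conditions, each with a parameter $K\ge1$:
\begin{align}
\E\langle Y,v\rangle^4&\le K^2\|v\|^4&&\text{for all }v\in\R^d,\tag{A}\label{A}\\
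\E\big(Y^\top AY-K\tr A\big)_+^3&\le K^3\|A\|_F^3&&\text{for all }A\succeq0.\tag{B}\label{B}
\end{align}
Condition \eqref{A} is bounded kurtosis. Condition \eqref{B} implies \eqref{A} with $2K$ in place of $K$. It is one-sided, and it allows a quadratic form to fluctuate by as much as its mean. It holds for every sub-Gaussian vector, for every log-concave vector, and in the models of \cite{TV,DLH}; see Appendix \ref{app:models}.

\smallskip
\noindent{\bf Structure of the paper.} The next subsection deals with $p=1$. Sections \ref{sec:general}, \ref{sec:spaces} and \ref{sec:cons} treat general eigenvectors, eigenspaces and consistency. Section \ref{sec:remarks} discusses earlier work and open questions. In Section \ref{sec:strategy} we reduce the general upper bounds to one resolvent estimate, which is proved in Section \ref{sec:resolvent}. Section \ref{sec:kurt} proves Theorem \ref{thm:kurt}, and Section \ref{sec:lower} proves the lower bounds.

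\smallskip
\noindent{\bf Notation.} We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the operator, Frobenius and Schatten $q$-norms. For complex matrices, $\top$ is the transpose and $*$ is the conjugate transpose. Eigenvalues are counted with algebraic multiplicity. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\subsection{The leading eigenvector}
Let $\delta_1=\lambda_1-\lambda_2$. We begin with the negative result.

\begin{theorem}[PCA is suboptimal]\label{thm:pca}
Let $M$ be any covariance matrix with $\lambda_1/2\le\lambda_2<\lambda_1$ and $\reff\ge4$. There is a centered vector $X=M^{1/2}Y$, with $\E e^{\langle Y,v\rangle}\le e^{\|v\|^2}$ for all $v$, such that for every $n$, with probability at least $1/24$,
\[
\|\tilde u_1\tilde u_1^\top-u_1u_1^\top\|\ge c\min\Big\{1,\ \frac{\reff}{n}\cdot\frac{\lambda_1}{\delta_1}\Big\}.
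\]
\end{theorem}

Now let $(n)_m=n(n-1)\cdots(n-m+1)$, and consider the unbiased estimator of $M^m$,
\begin{equation}\label{U}
U=\frac1{(n)_m}\sum_{i_1,\dots,i_m\text{ distinct}}X_{i_1}X_{i_1}^\top\cdots X_{i_m}X_{i_m}^\top .
\end{equation}
This matrix is symmetric. Let $\check u_1$ be a unit eigenvector for its largest eigenvalue.

\begin{theorem}[Bounded kurtosis suffices]\label{thm:kurt}
There are universal constants $c_0,C$ with the following property. Assume \eqref{A}, let $0<\epsilon<1$ and $n\ge CK^2/\epsilon^2$, and take $m=\lfloor c_0\epsilon\sqrt n/K\rfloor$. Then for every $M$, with probability at least $1-\epsilon$,
\[
\|\check u_1\check u_1^\top-u_1u_1^\top\|\le\frac{CK}{\epsilon}\,\theta_1 .
\]
\end{theorem}

As an illustration, take
\begin{equation}\label{example}
\lambda_1=1,\qquad\lambda_2=1-d^{-1/2},\qquad\lambda_3=\dots=\lambda_d=\tfrac12 .
\end{equation}
Then $\theta_1\asymp\sqrt{d/n}$, so $u_1$ can be estimated consistently as soon as $n/d\to\infty$. For the distribution in Theorem \ref{thm:pca}, PCA is inconsistent unless $n/d^{3/2}\to\infty$, and it misses the optimal rate whenever $d\ll n\ll d^2$.

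\section{Results for a general eigenvector}\label{sec:general}

Our main estimator is as easy to compute as PCA and has no tuning parameter. Let $\zeta=2e^{\ii\phi}$, where $\phi$ has density $(1+\cos\phi)/2\pi$ on $[0,2\pi]$. Then
\begin{equation}\label{zeta}
\E\zeta=1,\qquad\E\zeta^m=0\quad\text{for all }m\ge2 .
\end{equation}
Draw iid copies $\zeta_i$ of $\zeta$, independently of the data, and set
\[
\hat M=\frac1n\sum_{i=1}^n\zeta_iX_iX_i^\top .
\]
Order the eigenvalues of $\hat M$ so that $|\hat\lambda_1|\ge\dots\ge|\hat\lambda_d|$. Let $\hat v_p\in\mathbb C^d$ be a unit eigenvector for $\hat\lambda_p$. After multiplying it by $\ii$ if necessary, we have $\|\operatorname{Re}\hat v_p\|\ge1/\sqrt2$. The estimator is
\[
\hat u_p=\operatorname{Re}\hat v_p/\|\operatorname{Re}\hat v_p\| .
\]
Probabilities refer to both the data and the weights.

\begin{theorem}[Upper bound]\label{thm:main}
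Assume \eqref{B}, and let $0<\epsilon<1$.

{\rm(i)} If $n\ge CK^2p/\epsilon^2$, then for every $M$, with probability at least $1-\epsilon$,
\[
\|\hat u_p\hat u_p^\top-u_pu_p^\top\|\le\frac{CK}{\epsilon}\,\theta_p .
\]

{\rm(ii)} Suppose that $K^2(\theta_p^2+p/n)\le c\epsilon^2$, and let $L$ be any fixed real matrix with $Lu_p=0$. With probability at least $1-\epsilon$,
\[
\|L\hat u_p\|\le\frac{CK}{\epsilon\sqrt n}\bigg(\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}\|Lu_j\|^2\bigg)^{1/2}
\qquad\text{and}\qquad
|\hat\lambda_p-\lambda_p|\le\frac{CK\lambda_p}{\epsilon\sqrt n}.
\]
\end{theorem}

Part (ii) says that the eigenvalue, and the component of $\hat u_p$ in any fixed direction orthogonal to $u_p$, are as accurate as the fixed-dimensional Gaussian theory predicts, up to a constant. No bias term appears.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $n$, $p$ and a spectrum $\lambda_1\ge\dots\ge\lambda_d$. For every matrix-valued estimator $\hat P$, there is an orthonormal basis $(u_j)$ such that, for Gaussian data with covariance $\sum_j\lambda_ju_ju_j^\top$, with probability at least $1/6$,
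\[
\|\hat P-u_pu_p^\top\|\ge\tfrac1{23}\min\{1,\theta_p\}.
\]
\end{theorem}

Gaussian vectors satisfy \eqref{A} and \eqref{B} with a universal constant $K_0$. Hence, for fixed $K\ge K_0$, the minimax rate over all distributions that satisfy \eqref{B} and have a given spectrum is $\min\{1,\theta_p\}$, for every $p\le cn/K^2$. The estimator attains it without knowing the spectrum or $K$.

\section{Estimation of eigenspaces}\label{sec:spaces}

For $p<d$, put
\[
\theta_{[p]}^2=\frac1n\sum_{j>p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}.
\]
Let $\Pi'$ be the orthogonal projection of $\mathbb C^d$ onto the invariant subspace of $\hat M$ that belongs to $\hat\lambda_1,\dots,\hat\lambda_p$. (Any choice will do if $|\hat\lambda_p|=|\hat\lambda_{p+1}|$.) Let $\hat\Pi_p$ be the projection onto the $p$ leading eigenvectors of the real symmetric matrix $\operatorname{Re}\Pi'$.

\begin{theorem}\label{thm:spaces}
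There is a constant $C_p$, depending only on $p$, with the following property. Assume \eqref{B}, and let $0<\epsilon<1$ and $n\ge C_pK^2/\epsilon^2$. Then for every $M$, with probability at least $1-\epsilon$,
\[
\|\hat\Pi_p-\Pi_p\|\le\frac{C_pK}{\epsilon}\,\theta_{[p]} .
\]
Conversely, Theorem \ref{thm:lower} holds with $\Pi_p$ and $\theta_{[p]}$ in place of $u_pu_p^\top$ and $\theta_p$.
\end{theorem}

The first $p$ eigenvalues may coincide, or may have different orders of magnitude.

\section{Consistency}\label{sec:cons}

Let $n\to\infty$, and let $d$, $p$ and the spectrum depend on $n$. Fix $K\ge K_0$. We call an estimator \emph{consistent under} \eqref{B} if its error tends to zero in probability, uniformly over all distributions that have the given spectrum and satisfy \eqref{B}. Consistency under \eqref{A} is defined in the same way.

\begin{theorem}\label{thm:cons}
{\rm(i)} Let $p=o(n)$. A consistent estimator of $u_p$ under \eqref{B} exists if and only if $\theta_p\to0$. In that case $\hat u_p$ is consistent.

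{\rm(ii)} Let $p$ be fixed. A consistent estimator of $\Pi_p$ under \eqref{B} exists if and only if $\theta_{[p]}\to0$. In that case $\hat\Pi_p$ is consistent.

{\rm(iii)} A consistent estimator of $u_1$ under \eqref{A} exists if and only if $\theta_1\to0$.
\end{theorem}

\begin{proof}
Necessity follows from the lower bounds. For sufficiency, apply Theorem \ref{thm:main}, \ref{thm:spaces} or \ref{thm:kurt} with $\epsilon=(\theta^2+p/n)^{1/4}$, where $\theta$ is the relevant rate.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Earlier upper bounds}
For general sub-Gaussian vectors, Wahl \cite{W1} analyzes PCA under the condition
\[
\frac{\lambda_p}{\delta_{(p)}}\bigg(\sum_{j\ne p}\frac{\lambda_j}{|\lambda_j-\lambda_p|}+\frac{\lambda_p}{\delta_{(p)}}\bigg)\le cn .
\]
In example \eqref{example} this reads $n\gtrsim d^{3/2}$, which by Theorem \ref{thm:pca} cannot be improved for PCA. Jirak and Wahl \cite{JW} allow weaker moments and need $n\gtrsim d^2$ in the example. They also show, using a factor model, that PCA can fail below their threshold.

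Under \eqref{A}, one can estimate $M$ optimally in operator norm \cite{AZ,OR} and apply the Davis--Kahan theorem. This gives an error of order $(\lambda_1/\delta_1)\sqrt{\reff/n}$, and again requires $n\gtrsim d^2$ in \eqref{example}. Our estimators require $n\gtrsim d$.

Theorem \ref{thm:pca} does not contradict \cite{TV,DLH}, because its distribution lies outside their models. We prove no new upper bound for $\tilde u_p$ itself.

\subsection{Earlier lower bounds}
Theorem \ref{thm:lower} is not the new part of the paper. Wahl \cite{W2} proved lower bounds of this form, in mean square, for $u_1$ and for leading eigenspaces. We include a short proof because we need a bound in probability that also covers interior eigenvectors.

\subsection{Related ideas}
Chen, Cheng and Fan \cite{CCF} and Cheng, Wei and Chen \cite{CWC} showed that asymmetry removes spectral bias when a low-rank matrix is perturbed by noise with independent entries. In our problem the noise is symmetric and its entries are dependent, so the asymmetry has to be created. The use of complex randomization to remove bias goes back at least to Stefanski \cite{Ste}, for Gaussian means.

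Sums over distinct indices such as \eqref{U} were used by Kong and Valiant \cite{KV} to estimate $\tr M^m$, and by Ding, Hopkins and Steurer \cite{DHS} for spiked matrices with independent heavy-tailed noise. Following a resolvent through rank-one updates is the approach of Srivastava and Vershynin \cite{SV}. Martingale proofs of resolvent estimates appear in \cite{vSW}.

\subsection{Confidence levels}
The factor $1/\epsilon$ can be improved in the usual way. Split the sample into about $\log(2/\epsilon)$ blocks, apply Theorem \ref{thm:main}(i) to each block at level $1/4$, and keep the estimate with the smallest median distance to the others. If $n\ge CK^2p\log(2/\epsilon)$, the error is at most $CK\theta_p\sqrt{\log(2/\epsilon)}$ with probability at least $1-\epsilon$.

\subsection{Open questions}
We do not know how to compute \eqref{U} in polynomial time. Can the rate $\theta_p$ be attained under \eqref{A} alone in polynomial time, or for $p\ge2$? We also do not determine the optimal rate for $\Pi_p$ when $p$ grows with $n$.

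\section{The general strategy}\label{sec:strategy}

Adding a term $\zeta XX^\top/n$ to a matrix changes its resolvent $G$ by
\[
\frac1n\cdot\frac{\zeta}{1-\zeta q}\,GXX^\top G,\qquad q=\frac1nX^\top GX .
\]
For PCA we have $\zeta=1$, and the factor $1/(1-q)$ reweights the observation. If $q$ concentrates, all observations get nearly the same weight, and the eigenvectors barely move. Otherwise the weights can rotate the eigenvectors. For our weights, \eqref{zeta} gives
\begin{equation}\label{key}
\E\,\frac{\zeta}{1-\zeta q}=\sum_{m\ge0}q^m\,\E\zeta^{m+1}=1\qquad\text{whenever }|q|<\tfrac12 .
\end{equation}
We therefore write $M$ as a sum of $n$ copies of $M/n$, and replace these copies one at a time by $\zeta_iX_iX_i^\top/n$. By \eqref{key}, the resolvent is almost a martingale along this sequence. No perturbation series is needed.

\subsection{The resolvent estimate}
Put $G(z)=(z-M)^{-1}$ and $\hat G(z)=(z-\hat M)^{-1}$. Let $\beta\ge2$. A \emph{$\beta$-contour} is a connected union $\Gamma$ of at most three circles, one of them centered at $0$, that lies in $\{1/\beta\le|z|\le\beta\}$ and avoids the spectrum of $M$. Define
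\[
\tau=1+\sum_{j=1}^d\frac{\lambda_j(1+\lambda_j)}{\dist(\lambda_j,\Gamma)^2}.
\]

\begin{proposition}\label{prop}
Assume \eqref{B}, and let $\Gamma$ be a $\beta$-contour. There is an event $\mathcal E$ with $\P(\mathcal E^c)\le C_\beta K^2\tau/n$ and the following properties.

{\rm(i)} On $\mathcal E$, the matrix $\hat M$ has no eigenvalue on $\Gamma$, and it has as many eigenvalues as $M$ inside each circle of $\Gamma$.

{\rm(ii)} For every $z\in\Gamma$ and all deterministic matrices $L_1,L_2$,
\[
\E\Big[1_{\mathcal E}\big\|L_1\big(\hat G(z)-G(z)\big)L_2^\top\big\|_F\Big]\le\frac{C_\beta K}{\sqrt n}\,\|L_1G(z)M^{1/2}\|_F\,\|L_2G(z)M^{1/2}\|_F .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
We prove (ii) first. Rescale so that $\lambda_p=1$, and put $h=\frac12\min\{1,\delta_{(p)}\}$. Let $\Gamma$ consist of the circles $|z|=1\pm h$ and the circle $\gamma=\{|z-1|=h\}$, which touches both. This is a $2$-contour. We have $\dist(1,\Gamma)=h$, and $\dist(\lambda_j,\Gamma)\ge|1-\lambda_j|/2$ for $j\ne p$.

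If $\delta_{(p)}<1/2$, then $\delta_{(p)}^{-2}\le2n\theta_p^2$. Thus $h^{-2}\le16+8n\theta_p^2$ in all cases. The indices $j\ne p$ with $\lambda_j\le2$ contribute at most $12n\theta_p^2$ to $\tau$. There are at most $p-1$ indices with $\lambda_j>2$, and each contributes at most $24$. Therefore
\[
h^{-2}\le\tau\le C(n\theta_p^2+p).
\]

On $\mathcal E$, the matrix $\hat M$ has $p-1$ eigenvalues in $|z|>1+h$ and exactly one in $1-h<|z|<1+h$. It also has exactly one inside $\gamma$. This eigenvalue must be $\hat\lambda_p$, and it is simple. Hence
\[
w=\frac1{2\pi\ii}\oint_\gamma\hat G(z)u_p\,dz
\]
is a multiple of $\hat v_p$. The same integral with $G$ in place of $\hat G$ equals $u_p$. Moreover,
\[
(\hat\lambda_p-1)\,u_p^\top w=\frac1{2\pi\ii}\oint_\gamma(z-1)\,u_p^\top\big(\hat G(z)-G(z)\big)u_p\,dz .
\]

For $z\in\gamma$ we have $\|u_p^\top GM^{1/2}\|=1/h$ and $\|LGM^{1/2}\|_F\le2s$, where
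\[
s^2=\sum_{j\ne p}\frac{\lambda_j\|Lu_j\|^2}{(1-\lambda_j)^2}.
\]
Integrating Proposition \ref{prop}(ii) over $\gamma$ gives
\[
\E\,1_{\mathcal E}|u_p^\top w-1|\le CK\sqrt{\frac\tau n},\qquad
\E\,1_{\mathcal E}\|Lw\|\le\frac{CKs}{\sqrt n},\qquad
\E\,1_{\mathcal E}|(\hat\lambda_p-1)u_p^\top w|\le\frac{CK}{\sqrt n}.
\]
By assumption, $K^2\tau/n\le Cc\epsilon^2$. If $c$ is small, Markov's inequality shows that with probability at least $1-\epsilon$ the event $\mathcal E$ holds and
\[
|u_p^\top w|\ge\frac12,\qquad\|Lw\|\le\frac{CKs}{\epsilon\sqrt n},\qquad|\hat\lambda_p-1|\le\frac{CK}{\epsilon\sqrt n}.
\]
Since $L$ is real, $\|L\hat u_p\|\le\sqrt2\,\|L\hat v_p\|=\sqrt2\,\|Lw\|/\|w\|$. This proves (ii).

Part (i) is trivial if $K^2\theta_p^2>c\epsilon^2/2$, because the error is at most $1$. Otherwise it follows from (ii) with $L=I-u_pu_p^\top$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:spaces}}
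Here constants may depend on $p$. As above, we may assume that $K^2(\theta_{[p]}^2+1/n)\le c\epsilon^2$.

For $i\le p$, put $g_i=\lambda_i-\lambda_{p+1}>0$. Split $\{1,\dots,p\}$ into blocks by cutting between $i$ and $i+1$ whenever $g_i>4g_{i+1}$. For a block $\mathcal I=\{a,\dots,b\}$, let $\gamma_{\mathcal I}$ be the circle with diameter
\[
[\lambda_{p+1}+g_b/2,\ \lambda_{p+1}+2g_a].
\]
These circles bound disjoint discs, and $\gamma_{\mathcal I}$ encloses exactly the $\lambda_i$ with $i\in\mathcal I$. Let $\Gamma_{\mathcal I}$ be the union of $\gamma_{\mathcal I}$ and the circle $|z|=\lambda_{p+1}+g_b/2$.

Fix a block and rescale so that $\lambda_b=1$. Since $g_b\le1$ and $g_a\le4^pg_b$, the set $\Gamma_{\mathcal I}$ is a $\beta$-contour with $\beta$ depending only on $p$. Its distance to $\lambda_j$ is at least $\max\{g_j,g_b\}/4$ for $j\le p$, and at least $(1-\lambda_j)/2$ for $j>p$. The function $x\mapsto x\lambda/(x-\lambda)^2$ is nonincreasing for $x>\lambda$. Therefore
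\[
\sum_{j>p}\frac{\lambda_j}{(1-\lambda_j)^2}\le n\theta_{[p]}^2,\qquad g_b^{-2}\le4+2n\theta_{[p]}^2,\qquad\tau\le C(1+n\theta_{[p]}^2).
\]

Let $\mathcal E_{\mathcal I}$ be the event from Proposition \ref{prop}. For $i\in\mathcal I$, put $w_i=\frac1{2\pi\ii}\oint_{\gamma_{\mathcal I}}\hat G(z)u_i\,dz$. The circle $\gamma_{\mathcal I}$ has length at most $Cg_b$, and on it $\|u_j^\top GM^{1/2}\|\le C/g_b$ for all $j\le p$. Hence
\[
\E\,1_{\mathcal E_{\mathcal I}}\|(I-\Pi_p)w_i\|\le CK\theta_{[p]},\qquad
\E\,1_{\mathcal E_{\mathcal I}}\|\Pi_pw_i-u_i\|\le CK(\theta_{[p]}+n^{-1/2}).
\]

Suppose that all the events $\mathcal E_{\mathcal I}$ hold. Then $\hat M$ has $d-p$ eigenvalues in $|z|<\lambda_{p+1}+g_p/2$, and the other $p$ lie inside the circles $\gamma_{\mathcal I}$. So every $w_i$ lies in the range of $\Pi'$.

By Markov's inequality, with probability at least $1-\epsilon$ all these events hold, the matrix $W=[w_1\cdots w_p]$ has least singular value at least $1/2$, and $\|(I-\Pi_p)W\|\le CK\theta_{[p]}/\epsilon$. The $w_i$ then span the range of $\Pi'$. As $\Pi'$ and $\Pi_p$ have equal rank,
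\[
\|\Pi'-\Pi_p\|=\|(I-\Pi_p)\Pi'\|\le2\|(I-\Pi_p)W\| .
\]
Finally, Weyl's inequality gives $\|\hat\Pi_p-\operatorname{Re}\Pi'\|\le\|\operatorname{Re}\Pi'-\Pi_p\|\le\|\Pi'-\Pi_p\|$. Thus $\|\hat\Pi_p-\Pi_p\|\le2\|\Pi'-\Pi_p\|$. \qed

\section{Proof of the resolvent estimate}\label{sec:resolvent}

In this section constants may depend on $\beta$. All integrals are over $\Gamma$ with respect to arc length. Condition \eqref{B} extends to complex Hermitian $A\succeq0$, by passing to $\operatorname{Re}A$. In particular, for every complex matrix $L$,
\begin{equation}\label{L3}
\big(\E\|LY\|^6\big)^{1/3}\le2K\|L\|_F^2 .
\end{equation}

\subsection{A potential}
Put
\[
D=I+M,\qquad\Sigma=MD^{-1},\qquad B(z)=DG(z).
\]
Let $S$ be a complex symmetric matrix with no eigenvalue on $\Gamma$. Define
\[
R(z)=D^{1/2}(z-S)^{-1}D^{1/2},\qquad N=R-B,\qquad H=R\Sigma^{1/2},\qquad\rho=\sup_\Gamma\|H\|_F,
\]
and
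\[
\Psi(S)=\tau+\int\big(\|N\|_F^2+\|N\|_3^3\big).
\]
Note that $R^\top=R$, $R'=-RD^{-1}R$ and $\Psi(M)=\tau$. The cubic term in $\Psi$ is what lets us control the whole contour without losing a logarithm.

Since $\Gamma$ is connected and its length is bounded above and below, every smooth function $f$ on $\Gamma$ satisfies
\begin{equation}\label{sob}
\sup_\Gamma|f|\le|\Gamma|^{-1}\int|f|+\int|f'| .
\end{equation}

\begin{lemma}\label{lem:pot}
Each of $\tr\Sigma$, $\ \rho^2$, $\ \sup_\Gamma\|N\|_F^2$ and $\int\|H\|_3^3$ is at most $C\Psi(S)$.
\end{lemma}

\begin{proof}
The matrix $B\Sigma^{1/2}$ has singular values $\sqrt{\lambda_j(1+\lambda_j)}/|z-\lambda_j|$. Hence $\|B\Sigma^{1/2}\|_F^2\le\tau$. Also $\tr\Sigma\le C\tau$, because $\dist(\lambda_j,\Gamma)\le\beta(1+\lambda_j)$.

The part of a circle that lies within distance $s$ of a given point has length at most $2\pi s$. It follows that $\int|z-\lambda|^{-3}\le C\dist(\lambda,\Gamma)^{-2}$. We use this bound when $\lambda_j\le2\beta$. When $\lambda_j>2\beta$, the corresponding singular value is bounded by a constant. Together these give
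\begin{equation}\label{B3}
\int\|B\Sigma^{1/2}\|_3^3\le C\tau .
\end{equation}

Next, $N'=-ND^{-1}N-GN-NG$ and $G=z^{-1}(I+B\Sigma)$. Since $\|D^{-1}\|\le1$ and $\|\Sigma\|\le1$, H\"older's inequality gives
\[
|\tr N^*N'|\le\|N\|_3^3+2\beta\|N\|_F^2+2\beta\|B\Sigma^{1/2}\|_3\|N\|_3^2 .
\]
By \eqref{sob} and \eqref{B3}, $\sup_\Gamma\|N\|_F^2\le C\Psi$. The bounds on $H=B\Sigma^{1/2}+N\Sigma^{1/2}$ follow.
\end{proof}

\subsection{One replacement}
Let $c_1>0$ be a small constant; the constants $C$ below do not depend on it. We call $S$ \emph{regular} if $\Psi(S)\le c_1n/K^2$. By Lemma \ref{lem:pot}, a regular $S$ satisfies
\begin{equation}\label{eta}
K\rho\le\eta\sqrt n,\qquad\eta:=\sqrt{Cc_1}\le\tfrac12 .
\end{equation}

Fix a regular $S$. Let $(Y,\zeta)$ be a new observation and its weight, and put $X=M^{1/2}Y$ and $Z=\Sigma^{1/2}Y$.

We first subtract $M/n$. Put $F=\Sigma^{1/2}H$ and $J=(I+F/n)^{-1}$. Since $\|F\|\le\rho\le n/2$, we have $\|J\|\le2$, and none of the matrices $S-sM/n$ with $0\le s\le1$ has an eigenvalue on $\Gamma$. Let $\bar R$ be defined like $R$, but for $S-M/n$. By Woodbury's formula,
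\[
\bar R=R-\frac1nHJH^\top,\qquad\bar R\Sigma^{1/2}=HJ,\qquad J^\top=J .
\]

Now put $q(z)=Z^\top\bar R(z)Z/n$, and let $\chi$ be the indicator of the event $\sup_\Gamma|q|\le1/4$. It does not depend on $\zeta$. Define
\[
S^+=S-\frac1nM+\frac1n\chi\zeta XX^\top .
\]
Since $|\chi\zeta q|\le1/2$ on $\Gamma$, no eigenvalue meets $\Gamma$ while the last term is added continuously. Thus $S^+$ and $S$ have equally many eigenvalues inside each circle. By the Sherman--Morrison formula, passing from $S$ to $S^+$ changes $R$ by
\begin{equation}\label{Delta}
\Delta=\frac1n\big(-HJH^\top+\omega\,(HJY)(HJY)^\top\big),
\end{equation}
where $\omega=\zeta/(1-\zeta q)$ if $\chi=1$, and $\omega=0$ otherwise. We have $|\omega|\le4$, and $\E[\omega\mid Y]=\chi$ by \eqref{key}.

\begin{lemma}\label{lem:step}
Let $S$ be regular and let $c_1$ be small enough. Then $\P(\chi=0)\le K\Psi(S)/n^2$. For every $z\in\Gamma$ and all fixed $L_1,L_2$,
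\begin{align}
\|L_1(\E\Delta)L_2^\top\|_F&\le CKn^{-3/2}\|L_1H\|_F\|L_2H\|_F,\label{m1}\\
\E\|L_1\Delta L_2^\top\|_F^2&\le CK^2n^{-2}\|L_1H\|_F^2\|L_2H\|_F^2.\label{m2}
\end{align}
Moreover, $\E\Psi(S^+)\le(1+C/n)\Psi(S)$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(S)\ge1$.

\emph{The event $\chi=0$.} We have $n|q|\le\frac12(\|Z\|^2+\|\bar RZ\|^2)$. Since $\bar R$ is symmetric and $\bar R'=-\bar RD^{-1}\bar R$, we also have $n|q'|\le\|\bar RZ\|^2$. By \eqref{sob},
\[
n\sup_\Gamma|q|\le Y^\top AY,\qquad A=\Sigma+C\int(HJ)^*(HJ).
\]
Lemma \ref{lem:pot} and H\"older's inequality give $\tr A\le C\Psi$ and
\[
\|A\|_F\le(\tr\Sigma)^{1/2}+C\int\|H\|_3^2\le C\Psi^{2/3}.
\]
If $c_1$ is small, then $K\tr A\le n/8$. So \eqref{B} and Markov's inequality yield
\[
\P(\chi=0)\le\frac{CK^3\Psi^2}{n^3}\le\frac{K\Psi}{n^2}\le\frac1n .
\]

\emph{Moments of $\Delta$.} By \eqref{Delta}, $\E\Delta=n^{-1}H\Theta H^\top$, where
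\[
\Theta=J^2-J-J\,\E[(1-\chi)YY^\top]\,J .
\]
Here $J^2-J=-JFJ/n$ has norm at most $4\rho/n$. By Cauchy--Schwarz and \eqref{L3},
\[
\|\E(1-\chi)YY^\top\|\le2K\,\P(\chi=0)^{1/2}\le2K/\sqrt n .
\]
Thus $\|\Theta\|\le CK/\sqrt n$, which gives \eqref{m1}. The bound \eqref{m2} follows from \eqref{Delta}, \eqref{L3} and Cauchy--Schwarz.

Using \eqref{eta}, we obtain from the same computations
\begin{equation}\label{m3}
\|\E\Delta\|_3\le\frac Cn\|H\|_3,\qquad
\E\Delta\Delta^*\preceq\frac CnHH^*,\qquad
\E\|\Delta\|_F^3\le\frac{CK^3\rho^6}{n^3}\le\frac{C\rho^2}n .
\end{equation}
The second bound is \eqref{m2} with $L_1=v^*$ and $L_2=I$, for an arbitrary vector $v$.

\emph{The potential.} By \eqref{m1}, \eqref{m2} and \eqref{eta},
\[
\E\|N+\Delta\|_F^2\le\|N\|_F^2+\frac Cn\big(\|N\|_F\,\rho+\rho^2\big).
\]
By \eqref{m3} and Lemma \ref{lem:cubic} in the appendix,
\[
\E\|N+\Delta\|_3^3\le\|N\|_3^3+\frac Cn\big(\|N\|_3^2\|H\|_3+\|N\|_3\|H\|_3^2+\rho^2\big).
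\]
We integrate both inequalities over $\Gamma$. By H\"older's inequality and Lemma \ref{lem:pot}, the added terms total at most $C\Psi/n$.
\end{proof}

\subsection{Completion of the proof}
Set $S_0=M$. If $S_k$ is regular, let $S_{k+1}=S_k^+$, formed with $(Y_{k+1},\zeta_{k+1})$, and let $\chi_{k+1}$ be the indicator used. If $S_k$ is not regular, let $S_{k+1}=S_k$ and $\chi_{k+1}=1$.

Lemma \ref{lem:step} gives $\E\Psi(S_k)\le C\tau$ for all $k\le n$. Let $\mathcal E$ be the event that $S_n$ is regular and $\chi_1=\dots=\chi_n=1$. Then
\[
\P(\mathcal E^c)\le\frac{K^2\,\E\Psi(S_n)}{c_1n}+\sum_{k<n}\frac{K\,\E\Psi(S_k)}{n^2}\le\frac{C_\beta K^2\tau}n .
\]
On $\mathcal E$ every $S_k$ is regular, so $S_n=\hat M$. This proves (i).

For (ii), fix $z\in\Gamma$. Let $H_k$ and $N_k$ belong to $S_k$, and put
\[
a_k=\|L_1H_k\|_F,\qquad b_k=\|L_2H_k\|_F,\qquad a^*=\max_{k\le n}a_k,\qquad b^*=\max_{k\le n}b_k .
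\]
Apply \eqref{m1} and \eqref{m2} with $\Sigma^{1/2}$ as the second matrix, and use \eqref{eta}. The increment $L_1H_{k+1}-L_1H_k$ has conditional mean of norm at most $C\eta a_k/n$, and conditional second moment at most $C\eta^2a_k^2/n$. In particular, $a^*$ is square integrable. Doob's inequality gives
\[
\|a^*\|_{L^2}\le a_0+C\eta\|a^*\|_{L^2}.
\]
For small $c_1$, we conclude that $\|a^*\|_{L^2}\le2a_0$. In the same way, $\|b^*\|_{L^2}\le2b_0$.

Now write $L_1N_nL_2^\top$ as the sum of the conditional means of its increments plus a martingale $V$. Let $\sigma^2$ be the sum of the conditional variances of the increments. By \eqref{m1} and \eqref{m2}, both $\sigma$ and the norm of the sum of the means are at most $CKa^*b^*/\sqrt n$.

Stopping $V$ just before the accumulated variance exceeds $x^2$ gives the standard bound
\[
\P(\|V\|_F>x)\le\P(\sigma>x)+x^{-2}\,\E\min\{\sigma^2,x^2\}.
\]
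Integrating over $x>0$ gives $\E\|V\|_F\le3\E\sigma$. Therefore
\[
\E\|L_1N_nL_2^\top\|_F\le\frac{CK}{\sqrt n}\,\E a^*b^*\le\frac{CK}{\sqrt n}\,a_0b_0 .
\]
Finally, replace $L_i$ by $L_iD^{-1/2}$. We have $D^{-1/2}H_0=GM^{1/2}$, and on $\mathcal E$ we have $D^{-1/2}N_nD^{-1/2}=\hat G-G$. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:kurt}}\label{sec:kurt}

In this section we assume only \eqref{A}. By Minkowski's inequality and Cauchy--Schwarz, for all complex $L_1,L_2$,
\begin{equation}\label{L2}
\E\|L_1Y\|^2\|L_2Y\|^2\le K^2\|L_1\|_F^2\|L_2\|_F^2 .
\end{equation}

\subsection{Products over distinct indices}
Put $W_i=Y_iY_i^\top-I$. The point of the next lemma is that the factor $l-1$ multiplies the Schatten $4$-norm and not the Frobenius norm. With the Frobenius norm there, the bound would be too large by a factor of order $k!$.

\begin{lemma}\label{lem:cross}
For $k\le n/2$ and deterministic complex matrices $A_0,\dots,A_k$,
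\[
\E\bigg\|\frac1{(n)_k}\sum_{i_1,\dots,i_k\text{ distinct}}A_kW_{i_k}\cdots A_1W_{i_1}A_0\bigg\|_F^2
\le\Big(\frac{2K^2}n\Big)^k\|A_0\|_F^2\prod_{l=1}^k\big(\|A_l\|_F^2+(l-1)\|A_l\|_4^2\big).
\]
\end{lemma}

\begin{proof}
Let $h_0=A_0$, and let
\[
h_l(Y_1,\dots,Y_l)=\sum_\pi A_lW_{\pi(l)}\cdots A_1W_{\pi(1)}A_0,
\]
where $\pi$ runs over the permutations of $\{1,\dots,l\}$. This function is symmetric and has mean zero in each variable. Terms that belong to different sets of indices are therefore orthogonal, and the left side of the lemma equals $\E\|h_k\|_F^2/(k!\,(n)_k)$. Since $(n)_k\ge(n/2)^k$, it is enough to show, with $A=A_l$, that
\begin{equation}\label{rec}
\E\|h_l\|_F^2\le lK^2\big(\|A\|_F^2+(l-1)\|A\|_4^2\big)\,\E\|h_{l-1}\|_F^2 .
\end{equation}

Write $h_l=\sum_{i\le l}AW_ih^{(i)}$, where $h^{(i)}$ is $h_{l-1}$ evaluated at the variables other than $Y_i$. Expand the square. By \eqref{L2}, each of the $l$ diagonal terms is at most $K^2\|A\|_F^2\,\E\|h_{l-1}\|_F^2$.

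The $l(l-1)$ remaining terms all equal $\E\langle AW_1h^{(1)},AW_2h^{(2)}\rangle$. Condition on $Y_3,\dots,Y_l$, and write $h^{(1)}=f(Y_2)$ and $h^{(2)}=f(Y_1)$. Since $\E f(Y)=0$, we can replace $W_1$ by $Y_1Y_1^\top$ and $W_2$ by $Y_2Y_2^\top$ without changing the expectation. With $T=A^*A$, its modulus is then at most
\[
\E\Big[\,|Y_1^\top TY_2|\cdot\|Y_2^\top f(Y_1)\|\cdot\|Y_1^\top f(Y_2)\|\,\Big].
\]
Put $\Omega=\E f(Y)f(Y)^*$. Apply Cauchy--Schwarz in $Y_2$, keeping the first two factors together. By \eqref{L2}, the last display is at most
\[
K\,\E\Big[\|TY_1\|\cdot\|f(Y_1)\|_F\cdot\|\Omega^{1/2}Y_1\|\Big].
\]
Now apply Cauchy--Schwarz in $Y_1$, keeping the first and third factors together. By \eqref{L2} again, we get the bound
\[
K^2\|T\|_F\tr\Omega=K^2\|A\|_4^2\,\E\|f(Y)\|_F^2 .
\]
Averaging over $Y_3,\dots,Y_l$ proves \eqref{rec}.
\end{proof}

\subsection{Completion of the proof}
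Rescale so that $\lambda_1=1$, and put $Q=I-u_1u_1^\top$ and $\alpha=Km/\sqrt n$. Our assumptions give $1\le m\le n/2$ and $c_0\epsilon/2\le\alpha\le c_0\epsilon$. If $n\theta_1^2>m^2/4$, then $K\theta_1/\epsilon\ge c_0/4$ and there is nothing to prove. So assume that $n\theta_1^2\le m^2/4$.

Substitute $X_iX_i^\top=M+E_i$ in \eqref{U}, where $E_i=M^{1/2}W_iM^{1/2}$, and collect the terms with $k$ factors $E_i$. Since $G(z)=\sum_jM^jz^{-j-1}$ for $|z|>1$, this gives $U=M^m+\sum_{k=1}^mU_k$, where
\[
U_k=\frac1{2\pi\ii}\oint z^mV_k(z)\,dz,\qquad
V_k=\frac1{(n)_k}\sum_{i_1,\dots,i_k\text{ distinct}}GE_{i_k}G\cdots GE_{i_1}G .
\]
We take the integral over the circle $|z|=1+k/m$. Two integrations by parts give
\begin{equation}\label{parts}
U_k=\frac1{(m+1)(m+2)}\cdot\frac1{2\pi\ii}\oint z^{m+2}V_k''(z)\,dz .
\end{equation}

On this circle, $|z-\lambda_j|\ge1-\lambda_j+k/m$ and $|z-1|\le2|z-\lambda_j|$. Hence
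\begin{equation}\label{Gbounds}
\|G\|\le\min\Big\{\frac mk,\frac2{|z-1|}\Big\},\qquad
\|QGM^{1/2}\|_F^2\le n\theta_1^2,\qquad
\|GM^{1/2}\|_F^2\le2m^2 .
\end{equation}
Since $\|A\|_4^2\le\|A\|\,\|A\|_F$, it follows that
\[
\|MG\|_F^2+k\|MG\|_4^2\le4m^2 .
\]

The derivative $V_k''$ is a sum of $(k+1)(k+2)$ expressions, each obtained from $V_k$ by inserting two more factors $G$. We apply Lemma \ref{lem:cross} to each of them. Apart from the inserted factors, the inner matrices are $MG$ and the outer ones are $L_1GM^{1/2}$ and $M^{1/2}GL_2^\top$. Each inserted factor costs at most $2/|z-1|$. Thus
\[
\E\|L_1V_k''L_2^\top\|_F\le\frac{Ck^{5/2}}{|z-1|^2}\,(3\alpha)^{k-1}\frac K{\sqrt n}\,\|L_1GM^{1/2}\|_F\|L_2GM^{1/2}\|_F .
\]

We have $|z|^{m+2}\le4e^k$ and $\oint|z-1|^{-2}|dz|\le Cm$. Insert these bounds in \eqref{parts} and sum over $k$; the series converges when $c_0$ is small. Take first $L_1=L_2=I$, and then $L_1=Q$ and $L_2=u_1^\top$. By \eqref{Gbounds},
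\[
\E\|U-M^m\|_F\le\frac{CK}{m\sqrt n}\,m^2=C\alpha,\qquad
\E\|QUu_1\|\le\frac{CK}{m\sqrt n}\,\sqrt n\,\theta_1\,m=CK\theta_1 .
\]
If $c_0$ is small, then with probability at least $1-\epsilon$ we have $\|U-M^m\|\le1/8$ and $\|QUu_1\|\le CK\theta_1/\epsilon$.

The inequality $\lambda_2/(1-\lambda_2)^2\le m^2/4$ implies that $\lambda_2\le1/2$ or $m(1-\lambda_2)\ge1$. In both cases $\lambda_2^m\le1/2$. So, on the above event, the largest eigenvalue $\mu$ of $U$ is at least $7/8$, while $\|QUQ\|\le5/8$. The equation
\[
(\mu-QUQ)\,Q\check u_1=\langle u_1,\check u_1\rangle\,QUu_1
\]
now gives $\|\check u_1\check u_1^\top-u_1u_1^\top\|=\|Q\check u_1\|\le4\|QUu_1\|$. \qed

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:pca}}
Work in the eigenbasis of $M$, with $\lambda_1=1$. Let $s_1,s_2$ be independent uniform signs, and let $g$ be an independent standard Gaussian vector in $\R^{d-2}$. Put
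\[
Y=\big(s_1,\ s_2,\ \sqrt{1+s_1s_2}\;g\big).
\]
Then $\E Y=0$, $\E YY^\top=I$ and $\E e^{\langle Y,v\rangle}\le e^{\|v\|^2}$.

Multiplying an observation by its first sign does not change $\tilde M$. After this, its first two coordinates are $a_\pm=(1,\pm\sqrt{\lambda_2})^\top$, and the other coordinates vanish in the case $a_-$. Let $n_\pm$ count the two cases. Then
\[
\tilde M=\begin{pmatrix}\frac{n_+}na_+a_+^\top+\frac{n_-}na_-a_-^\top&a_+x^\top\\ xa_+^\top&\tilde M_0\end{pmatrix}.
\]
Given the signs, $x$ is a centered Gaussian vector with $\E\|x\|^2=2n_+t/n^2$, where $t=\sum_{j\ge3}\lambda_j\ge\reff/2$.

With probability at least $1/2$ we have $b:=(n_+-n_-)/n\ge0$. Given this, the Paley--Zygmund inequality shows that $\|x\|^2\ge t/2n$ with probability at least $1/12$. We assume that both events hold.

Write $\tilde u_1=(v,w)$ with $v\in\R^2$, and let $\mu$ be its eigenvalue. Let $e=\sqrt{1-v_1^2}$ be the error. We may assume that $e\le1/2$. Then $|v_2|\le e$ and $v_1^2-v_2^2\ge1/2$, so $y:=a_+^\top v\ne0$.

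The second block of the eigenvalue equation is $(\mu-\tilde M_0)w=yx$. Since $0\preceq\mu-\tilde M_0\preceq\mu I$,
\[
\psi:=\frac{x^\top w}y=\frac{w^\top(\mu-\tilde M_0)w}{y^2}\ge\frac{\|x\|^2}\mu .
\]
The first block says that $v$ is an eigenvector, with eigenvalue $\mu$, of the positive semidefinite matrix
\[
\begin{pmatrix}1+\psi&\sqrt{\lambda_2}\,(b+\psi)\\ \sqrt{\lambda_2}\,(b+\psi)&\lambda_2(1+\psi)\end{pmatrix}.
\]
Its trace shows that $\mu\le2(1+\psi)$. Hence $\psi(1+\psi)\ge t/4n$, and so $\psi/(1+\psi)\ge\min\{1/2,\,t/16n\}$. The eigenvector equation for this matrix also gives
\[
(1+\psi)\,\delta_1v_1v_2=\sqrt{\lambda_2}\,(b+\psi)(v_1^2-v_2^2).
\]
Therefore
\[
e\ge|v_1v_2|\ge\frac{\sqrt{\lambda_2}}{2\delta_1}\cdot\frac\psi{1+\psi}\ge\frac c{\delta_1}\min\Big\{1,\frac{\reff}n\Big\}.
\]
Since $\delta_1\le1$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:lower} and of the lower bound in Theorem \ref{thm:spaces}}
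We use Assouad's method. Let $\theta$ be $\theta_p$ or $\theta_{[p]}$, and discard the zero eigenvalues. One of the index sets $\{j<p\}$ and $\{j>p\}$ contributes at least half of $\theta^2$; for $\theta_{[p]}$ we take the second. List this set as $j_1,\dots,j_k$, in order of increasing distance from $p$, and put
\[
w_l=\frac{(\lambda_p-\lambda_{j_l})^2}{\lambda_p\lambda_{j_l}} .
\]
Choose angles $\alpha_l\ge0$ such that
\[
16nw_l\alpha_l^2\le1,\qquad s^2:=\sum_l\alpha_l^2=\tfrac1{32}\min\{1,\theta^2\}.
\]

Let $T_l(\alpha)$ be the rotation in the plane of $e_p$ and $e_{j_l}$ that sends $e_p$ to $e_p\cos\alpha+e_{j_l}\sin\alpha$. For $\sigma\in\{\pm1\}^k$, put
\[
O_\sigma=T_k(\sigma_k\alpha_k)\cdots T_1(\sigma_1\alpha_1),\qquad u_j=O_\sigma e_j .
\]
The $(j_l,p)$ entry of $u_pu_p^\top$ is
\[
\sigma_l\sin\alpha_l\prod_{i<l}\cos\alpha_i\prod_{i\le k}\cos\alpha_i .
\]
It has sign $\sigma_l$ and modulus at least $\alpha_l/2$. In the eigenspace case, $\Pi_p$ has the same entry. Let $\hat\sigma_l$ be the sign of this entry in $\hat P$. By looking at the $p$-th column, we see that the squared error of $\hat P$ is at least $\Xi/4$, where
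\[
\Xi=\sum_l\alpha_l^2\,1\{\hat\sigma_l\ne\sigma_l\}.
\]

Suppose that $\sigma$ and $\sigma'$ differ only in position $l$. Then $T=O_\sigma^{-1}O_{\sigma'}$ is a rotation by $\pm2\alpha_l$ in the plane spanned by $e_{j_l}$ and a unit vector in the span of $e_p,e_{j_1},\dots,e_{j_{l-1}}$. In particular, $T_{ab}^2=T_{ba}^2$ for all $a,b$. Off the diagonal, $T_{ab}=0$ unless $a$ and $b$ both lie between $p$ and $j_l$. The Kullback--Leibler divergence between the two laws of one observation is therefore
\[
\frac12\sum_{a,b}T_{ab}^2\Big(\frac{\lambda_b}{\lambda_a}-1\Big)
=\frac12\sum_{a<b}T_{ab}^2\,\frac{(\lambda_a-\lambda_b)^2}{\lambda_a\lambda_b}
\le\frac{w_l}4\|T-I\|_F^2\le2w_l\alpha_l^2\le\frac1{8n}.
\]

By Pinsker's inequality, the two laws of the whole sample are at total variation distance at most $1/4$. Thus, for uniformly random $\sigma$, we have $\P(\hat\sigma_l\ne\sigma_l)\ge3/8$ whenever $\alpha_l>0$. Hence $\E\Xi\ge3s^2/8$. Since $\Xi\le s^2$, it follows that $\P(\Xi\ge s^2/4)\ge1/6$. So for some $\sigma$, with probability at least $1/6$, the error is at least $s/4\ge\min\{1,\theta\}/23$. \qed

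\appendix

\section{A second-order bound for the Schatten 3-norm}

\begin{lemma}\label{lem:cubic}
Let $N$ be a fixed complex square matrix, and let $\Delta$ be a random complex matrix with $\Delta^\top=\Delta$ and $\E\|\Delta\|_F^3<\infty$. Then
\[
\E\|N+\Delta\|_3^3\le\|N\|_3^3+C\Big(\|N\|_3^2\|\E\Delta\|_3+\|N\|_3\|\E\Delta\Delta^*\|_{3/2}+\E\|\Delta\|_F^3\Big).
\]
\end{lemma}

\begin{proof}
Let $A$ and $E$ be Hermitian. Let $(a_i,x_i)$ and $(b_j,y_j)$ be orthonormal eigensystems of $A$ and $A+E$, and put $w_{ij}=|x_i^*y_j|^2$. The matrix $(w_{ij})$ is doubly stochastic, and $w_{ij}(b_j-a_i)^2=|x_i^*Ey_j|^2$. By Taylor's theorem,
\[
|b|^3\le|a|^3+3a|a|(b-a)+3(|a|+|b|)(b-a)^2 .
\]
Take $a=a_i$ and $b=b_j$, and sum with the weights $w_{ij}$. This gives
\[
\tr|A+E|^3\le\tr|A|^3+3\tr(A|A|E)+3\tr(|A|E^2)+3\tr(|A+E|E^2).
\]
Moreover,
\[
\big\||A+E|-|A|\big\|_F^2=\sum_{i,j}w_{ij}(|b_j|-|a_i|)^2\le\|E\|_F^2 .
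\]
Hence $\tr(|A+E|E^2)\le\tr(|A|E^2)+\|E\|_F^3$.

Now take
\[
A=\begin{pmatrix}0&N\\N^*&0\end{pmatrix},\qquad E=\begin{pmatrix}0&\Delta\\\Delta^*&0\end{pmatrix}.
\]
Then $\tr|A|^3=2\|N\|_3^3$. The matrix $E^2$ is block diagonal, with blocks $\Delta\Delta^*$ and $\Delta^*\Delta=\overline{\Delta\Delta^*}$. Taking expectations and applying H\"older's inequality for Schatten norms completes the proof.
\end{proof}

\section{Distributions that satisfy Condition (B)}\label{app:models}

Let $A\succeq0$, and recall that $\|A\|\le\|A\|_F$.

\emph{Sub-Gaussian vectors.} Suppose that $\E e^{\langle Y,v\rangle}\le e^{\sigma^2\|v\|^2/2}$ for all $v$. By \cite[Theorem 2.1]{HKZ}, for every $t>0$,
\[
\P\Big(Y^\top AY>\sigma^2\big(\tr A+2\|A\|_F\sqrt t+2\|A\|t\big)\Big)\le e^{-t}.
\]
Integrating this tail bound gives \eqref{B} with $K=C\sigma^2$.

\emph{Log-concave vectors.} Let $Y$ be isotropic and log-concave. Paouris' inequality, in the form given in \cite{ALL}, yields
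\[
\big(\E\|A^{1/2}Y\|^t\big)^{1/t}\le C\big((\tr A)^{1/2}+t\|A\|^{1/2}\big)\qquad(t\ge1).
\]
Hence $\P\big(Y^\top AY>C(\tr A+t^2\|A\|)\big)\le e^{-t}$ for $t\ge1$, and \eqref{B} holds with a universal $K$.

\emph{The models of \cite{TV,DLH}.} Suppose that $\E|Y^\top AY-\tr A|^4\le K^4\|A\|_F^4$ for all symmetric $A$, as assumed in \cite{DLH}. Then \eqref{B} follows from Jensen's inequality. By \cite[Lemma 2.2]{DLH}, this hypothesis holds when the coordinates of $Y$ are standardized, sub-Gaussian and $8$-wise independent, with $K$ depending only on their sub-Gaussian norm.

\end{document}
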